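\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\aa{\mathfrak{a}}
\def\CC{\mathbb{C}}
\def\cc{\mathsf{C}}
\def\ccm{\operatorname{C_{CM}}}
\def\CH{\operatorname{CH}}
\def\Cl{\operatorname{Cl}}
\def\cl{\operatorname{cl}}
\def\Cln{\operatorname{Cl^{num}}}
\def\E{\mathcal{E}}
\def\Ext{\operatorname{Ext}}
\def\F{\mathcal{F}}
\def\g{\operatorname{G_0}}
\def\ge{\geqslant}
\def\HH{\operatorname{H}}
\def\h{\mathsf{H}}
\def\Hom{\operatorname{Hom}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\kk{\mathsf{K}}
\def\le{\leqslant}
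\def\LL{\mathcal{L}}
\def\m{\mathfrak{m}}
\def\N{\mathsf{N}}
\def\nn{\mathfrak{n}}
\def\OO{\mathcal{O}}
\def\ord{\operatorname{ord}}
\def\p{\mathfrak{p}}
\def\Pic{\operatorname{Pic}}
\def\PP{\mathbb{P}}
\def\pr{\operatorname{pr}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\rk{\operatorname{rk}}
\def\sh{\mathrm{sh}}
\def\spec{\operatorname{Spec}}
\def\uu{\mathfrak{u}}
\def\Z{\mathbb{Z}}
\begin{document}
\title[Maximal Cohen--Macaulay points and numerical classes]{Maximal Cohen--Macaulay points, numerical divisor classes and non-polyhedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be an excellent normal local ring of any characteristic.
We prove that the first Chern classes of maximal Cohen--Macaulay $R$-modules, divided by their ranks, are bounded modulo numerically $\Q$-Cartier classes.
We show that $R$ has only finitely many maximal Cohen--Macaulay modules of rank one if its strict henselization has finitely generated class group, if it is an isolated singularity of depth at least three, or if it is Cohen--Macaulay and rational in codimension two.
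In the last case $\Cl(R)$ is finitely generated.
Together with counterexamples, this decides three conjectures of Dao and Kurano.
We also construct a three-dimensional Cohen--Macaulay isolated singularity whose Cohen--Macaulay cone is not polyhedral.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a noetherian normal local ring.
A question attributed to Hochster asks whether finite generation of the divisor class group $\Cl(R)$ forces $R$ to have only finitely many maximal Cohen--Macaulay modules of rank one.
Dao and Kurano observe that the cone over an elliptic curve over $\Q$ of positive rank is a counterexample.
They conjecture that finiteness does hold under each of the following hypotheses \cite[Conjectures 4.3--4.5]{DK}, where $R^\sh$ is the strict henselization.
\begin{enumerate}[(I)]
\item $R$ is an algebra over an algebraically closed field, and $\Cl(R)$ is finitely generated.
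\item $\Cl(R^\sh)$ is finitely generated.
\item $R$ is an excellent isolated singularity of dimension at least three.
\end{enumerate}

Takahashi \cite{T} recasts the problem in convex geometry.
Let $\h(R)$ be the Grothendieck group $\g(R)$ modulo the modules supported in codimension at least two.
The rank $\rk$ and the determinant $\cl$ identify $\h(R)$ with $\Z\oplus\Cl(R)$, and the kernel $\kk(R)$ of $\rk$ with $\Cl(R)$.
The maximal Cohen--Macaulay modules span a convex cone $\cc(R)$ in $\h(R)_\R$, and those of rank $r$ span a subcone $\cc_r(R)$.
By \cite[Theorem 1.3]{T}, the following are equivalent when $\h(R)$ is finitely generated.
\begin{enumerate}[({T}1)]
\item Maximal Cohen--Macaulay modules of rank $r$ give only finitely many points of $\h(R)_\R$.
\item $\cc_r(R)$ is polyhedral.
\item $\cc_r(R)$ is closed.
\item $\overline{\cc_r(R)}\cap\kk(R)_\R=0$.
\item The points of rank $r$ in $\cc_r(R)$ form a bounded set.
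\end{enumerate}
That theorem leaves open when the conditions hold.

The closest general result is due to Dao and Kurano.
For Cohen--Macaulay rings admitting a regular alteration, they prove finiteness in each rank in the group $\overline{\g(R)}$, whose numerical equivalence is defined by perfect complexes \cite[Theorem 3.3]{DK}.
Returning from there to $\Cl(R)$ requires a certain kernel to be finite, which is a delicate problem on zero-cycles even for cones over smooth varieties \cite[\S5]{DK}.
Finiteness in rank one is known for normal semigroup rings \cite{BG} and for three-dimensional isolated hypersurface singularities with a suitable resolution \cite{DK}.
It is also known for graded Cohen--Macaulay isolated singularities of dimension at least three over an algebraically closed field, and their completions, by work of Karroum (see \cite[Example 4.9]{DK}) and Dao and Shipman \cite{DS}.
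For Gorenstein isolated singularities, \cite[Theorem 1.4]{T} gives finiteness inside certain cyclic subgroups of $\Cl(R)$.

We work instead with the subgroup $\N(R)\subseteq\Cl(R)$ of numerically $\Q$-Cartier classes (Definition \ref{def}).
It turns out to be exactly the obstruction to the conditions above.

\begin{thm}[Theorem \ref{bound} and Corollary \ref{cone}]\label{A}
Let $R$ be an excellent normal local ring.
\begin{enumerate}[\rm(1)]
\item
The group $\Cln(R)=\Cl(R)/\N(R)$ is free of finite rank.
The points $\cl(M)/\rk M$, where $M$ runs over all maximal Cohen--Macaulay modules, form a bounded subset of $\Cln(R)_\R$.
\item
Let $R$ be Cohen--Macaulay with $\dim_\R\h(R)_\R<\infty$.
Then
$$
\overline{\cc(R)}\cap\kk(R)_\R=\overline{\cc_r(R)}\cap\kk(R)_\R=\N(R)_\R\quad\text{for all }r\gg0.
$$
Conditions {\rm(T1)--(T5)} hold for all $r$ if and only if $\N(R)$ is a torsion group.
\end{enumerate}
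\end{thm}

Our second result establishes finiteness in all dimensions and characteristics, with no grading and no assumption on resolution of singularities.

\begin{thm}[Theorems \ref{fg} and \ref{main}]\label{B}
Let $R$ be an excellent normal local ring satisfying one of the following.
\begin{enumerate}[\rm(a)]
\item $\Cl(R^\sh)$ is finitely generated.
\item $R$ is Cohen--Macaulay and has rational singularities in codimension two.
\item $R$ satisfies Serre's conditions $(R_2)$ and $(S_3)$.
\end{enumerate}
Then $R$ has only finitely many maximal Cohen--Macaulay modules of rank one, {\rm(T1)--(T5)} hold for every $r$, and $\overline{\cc(R)}$ is strongly convex.
In case {\rm(b)}, the group $\Cl(R)$ is finitely generated.
\end{thm}

\noindent
Thus conjecture (II) is true for excellent rings, and (III) is true in depth at least three.
Conjecture (I) is true for excellent henselian rings with algebraically closed residue field.
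Example \ref{counter} shows that (II) fails without excellence, (III) fails in depth two, and (I) fails for non-henselian rings.
Case (b) includes excellent $F$-rational rings, so it also answers Polstra's question on finite generation of their class groups \cite[Question 1]{P}.

Chan and Kurano \cite{CK} leave open whether the cone $\ccm(R)\subseteq\overline{\g(R)}_\R$ spanned by maximal Cohen--Macaulay modules is polyhedral, and \cite{T} asks the same for $\cc(R)$.
Both answers are negative.

\begin{thm}[Theorem \ref{round}]\label{C}
There is a three-dimensional Cohen--Macaulay isolated singularity $R$, essentially of finite type over $\CC$, such that $\h(R)$ is finitely generated and every $\cc_r(R)$ is polyhedral, but none of $\cc(R)$, $\ccm(R)$ and their closures is polyhedral.
\end{thm}

Section 2 introduces $\N(R)$.
Section 3 proves Theorem \ref{A} by combining the Noether different with Gabber's local uniformization.
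Section 4 treats rings that are rational in codimension two.
Section 5 completes the proof of Theorem \ref{B} and gives the counterexamples, and Section 6 proves Theorem \ref{C}.

\begin{conv}
Unless stated otherwise, $(R,\m,k)$ is an excellent normal local ring of dimension $d$, with completion $\widehat R$.
We put $X=\spec R$ and let $V\subseteq X$ be the regular locus, so that $\Cl(R)=\Pic(V)$.
Maximal Cohen--Macaulay modules are finitely generated and nonzero, and are counted up to isomorphism.
For a module $M$ of rank $r$, the element $\cl(M)$ is the class of $(\bigwedge^rM)^{\ast\ast}$ if $M$ is torsion-free, where $(-)^\ast=\Hom_R(-,R)$.
We write $G_\R=G\otimes_\Z\R$.
Curves are integral.
\end{conv}

\section{The subgroup $\N(R)$ of $\Cl(R)$}

In this section we define $\N(R)$ and relate it to hypothesis (II).
For varieties, numerically $\Q$-Cartier divisors were introduced in \cite{BFF,BFFU} using resolutions, and in \cite{FDTT} using regular alterations.
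We use all normal models instead.

\begin{dfn}\label{def}
\begin{enumerate}[(1)]
\item
For a scheme $Y$ proper over a noetherian local ring, $\Pic^\tau(Y)$ is the group of line bundles having degree zero on every curve in the closed fiber.
\item
A {\em model} of $R$ is a proper birational morphism $\pi:Y\to X$ with $Y$ integral and normal.
It is an isomorphism over an open set whose complement has codimension at least two, and restriction to that set gives a homomorphism $\pi_\ast:\Pic(Y)\to\Cl(R)$.
\item
$\N(R)$ is the set of classes in $\Cl(R)$ having a positive multiple in $\pi_\ast\Pic^\tau(Y)$ for some model $\pi:Y\to X$.
It is a subgroup, since any two models are dominated by a third.
The quotient $\Cln(R)=\Cl(R)/\N(R)$ is torsion-free.
\end{enumerate}
\end{dfn}

\begin{rem}\label{pic}
Let $Z$ be proper over a field $k$.
We use the following consequences of the finiteness theorems for the Picard functor \cite[Theorems 4.6, 4.7 and 5.1]{Kl}.
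\begin{enumerate}[(1)]
\item
$\Pic(Z)/\Pic^\tau(Z)$ is free of finite rank.
So membership in $\Pic^\tau(Z)$ can be tested on finitely many curves.
\item
Let $k$ be algebraically closed.
Then $\Pic^\tau(Z)$ is the group of $k$-points of a group scheme of finite type.
Hence it has a subgroup of finite index that is $\ell$-divisible for every prime $\ell$ invertible in $k$.
Moreover, there are an affine $k$-scheme $Q$ of finite type and a line bundle on $Z\times Q$ whose fibers over $Q(k)$ include all members of $\Pic^\tau(Z)$.
\item
For a coherent sheaf $\F$ on $Z$, the numbers $\dim_k\HH^i(Z,\F\otimes L)$ with $L\in\Pic^\tau(Z)$ are bounded.
This follows from (2) by extending $k$ and using generic flatness and semicontinuity.
\end{enumerate}
\end{rem}

Generically finite covers can be used to detect elements of $\N(R)$.

\begin{lem}\label{norm}
Let $Y\to X$ be proper, surjective and generically finite, with $Y$ integral.
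If the pullback of $L\in\Pic(V)$ to $Y\times_XV$ extends to a member $L_Y$ of $\Pic^\tau(Y)$, then $L\in\N(R)$.
\end{lem}

\begin{proof}
By flattening \cite[Premi\`ere partie, 5.2.2]{RG} followed by normalization, there are a model $\pi:X'\to X$ and a closed subscheme $Y'\subseteq Y\times_XX'$, with the same generic fiber as $Y$, such that $f:Y'\to X'$ is flat.
Being also proper and generically finite, $f$ is finite, say of degree $n$.
Let $L'$ be the pullback of $L_Y$ to $Y'$.
Its norm $\det(f_\ast L')\otimes\det(f_\ast\OO_{Y'})^{-1}$ agrees with the pullback of $L^n$ over $V$.
The degree of the norm on a curve $C$ in the closed fiber is $\chi(L'|_{f^{-1}C})-\chi(\OO_{f^{-1}C})=0$.
So $L^n\in\pi_\ast\Pic^\tau(X')$.
\end{proof}

\begin{prop}\label{hensel}
If $\Cl(R^\sh)$ is finitely generated, then $\Cl(R)$ is finitely generated and $\N(R)$ is finite.
\end{prop}

\begin{proof}
The map $\Cl(R)\to\Cl(R^\sh)$ is injective by faithful flatness.
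It remains to show that $\pi_\ast L$ is torsion for each model $\pi:Y\to X$ and each $L\in\Pic^\tau(Y)$.
Put $Y'=Y\otimes_RR^\sh$, let $Z$ be its geometric closed fiber, and take a prime $\ell$ invertible in $R$.
After replacing $L$ with a power, $L|_Z$ is divisible by every $\ell^n$, by Remark \ref{pic}(2).
Proper base change gives $\HH^2_{\text{\'et}}(Y',\mu_{\ell^n})\cong\HH^2_{\text{\'et}}(Z,\mu_{\ell^n})$.
The Kummer sequence now shows that $L|_{Y'}$ is divisible by every $\ell^n$ in $\Pic(Y')$.
So the image of $\pi_\ast L$ lies in the finite group $\bigcap_n\ell^n\Cl(R^\sh)$.
\end{proof}

\section{The closures of $\cc(R)$ and $\cc_r(R)$}

In this section we prove Theorem \ref{A}.
For a reflexive module $I$ of rank one, write $II^\ast$ for the image of the pairing $I\otimes I^\ast\to R$.
Ideals of this kind are used in \cite{BFF} to measure the failure of a divisor to be Cartier.
We first bound them by the classical argument with the Noether different; compare \cite[Chapter 6]{Y}.

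\begin{lem}\label{delta}
There is $0\ne\delta\in\widehat R$ such that $\delta^r\in(II^\ast)\widehat R$ whenever $I=(\bigwedge^rM)^{\ast\ast}$ for a maximal Cohen--Macaulay $R$-module $M$ of rank $r$.
\end{lem}

\begin{proof}
As $\widehat R$ is normal and the constructions commute with completion, we may assume that $R$ is complete.
By Cohen's structure theorem, and Gabber's refinement of it in characteristic $p$ \cite[Expos\'e IV]{ILO}, the ring $R$ is finite over a regular local subring $A$ with separable extension of fraction fields.
Clearing denominators in the separability idempotent, we get $z=\sum a_i\otimes b_i\in R\otimes_AR$ such that $(x\otimes1)z=(1\otimes x)z$ for all $x\in R$ and $\delta:=\sum a_ib_i\ne0$.

The module $M$ is $A$-free, so $R\otimes_AM$ is $R$-free.
The map $M\to R\otimes_AM$ given by $m\mapsto\sum a_i\otimes b_im$ is $R$-linear, and its composite with multiplication is $\delta\cdot\mathrm{id}_M$.
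Hence multiplication by $\delta^r$ on $W=\bigwedge^rM$ factors through a free module.
Write it as $\sum_j\phi_j(-)w_j$ with $\phi_j\in W^\ast$ and $w_j\in W$.
Since $W$ has rank one, taking traces over the fraction field gives $\delta^r=\sum_j\phi_j(w_j)\in II^\ast$.
\end{proof}

The next theorem is the heart of the paper.

\begin{thm}\label{bound}
The group $\Cln(R)$ is free of finite rank.
For any norm on $\Cln(R)_\R$ there is a constant $c$ such that $\|\cl(M)\|\le c\cdot\rk M$ for all maximal Cohen--Macaulay $R$-modules $M$.
\end{thm}

\begin{proof}
We may assume that $R$ is not regular.
Gabber's weak local uniformization theorem \cite[Expos\'e VII, 1.1 and Expos\'e II, 3.2.1]{ILO} provides the following data:
\begin{itemize}
\item finitely many dominant morphisms of finite type $X_i\to X$, with $X_i$ regular and integral;
\item a proper, surjective, generically finite morphism $Y\to X$, with $Y$ integral;
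\item an open cover $Y=\bigcup_iY_i$ and $X$-morphisms $Y_i\to X_i$.
\end{itemize}
Normalizing, we may assume that $Y$ is normal.
By excellence $\widehat Y=Y\otimes_R\widehat R$ is normal too.
Take $\delta$ as in Lemma \ref{delta}, and multiply it by a nonzero element of $R$ vanishing on $X\setminus V$.
Then every point of $\widehat Y$ at which $\delta$ does not vanish lies over $V$.
The generic points of $\widehat Y$ belong to the spectrum of $K(Y)\otimes_R\widehat R$, which is flat over the domain $\widehat R$.
So $\delta$ vanishes at none of them.

Let $\Gamma$ be the group of isomorphism classes of tuples $\gamma=(L,(L_i))$, where $L\in\Pic(V)$ and $L_i$ is a line bundle on $X_i$, identified over $V$ with the pullback of $L$.
Each $L\in\Pic(V)$ has a distinguished lift $\gamma_L\in\Gamma$.
Namely, put $I=\HH^0(V,L)$, and let $L_i$ be the reflexive hull of the $\OO_{X_i}$-module generated by $I$ among the rational sections of the pullback of $L$.
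It is invertible because $X_i$ is regular.
Since $II^\ast\subseteq R$, we have:
\begin{equation}\label{reg}
\text{for $\gamma_L$, elements of $I$ give global sections of $L_i$, and elements of $I^\ast$ give global sections of $L_i^{-1}$.}
\end{equation}
Call a homomorphism $\Phi:\Gamma\to\Z$ {\em bounded} if there is a constant $c$ such that $|\Phi(\gamma_L)|\le cr$ whenever $L=\cl(M)$ for a maximal Cohen--Macaulay module $M$ of rank $r$.
We construct two kinds of bounded homomorphisms.

(i) Let $E$ be one of the finitely many prime divisors of $Y$ lying over $X\setminus V$, and suppose that it meets $Y_i\cap Y_j$.
Let $t$ be a uniformizer of $\OO_{Y,E}$.
For $\gamma\in\Gamma$, the pullbacks of $L_i$ and $L_j$ give two $\OO_{Y,E}$-lattices $\Lambda_i,\Lambda_j$ in the same one-dimensional $K(Y)$-vector space.
Define a homomorphism $\Phi_{Eij}$ by $\Lambda_i=t^{\Phi_{Eij}(\gamma)}\Lambda_j$.

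Let $O$ be the local ring of $\widehat Y$ at a generic point of the fiber over the generic point of $E$.
It is a discrete valuation ring dominating $\OO_{Y,E}$, and $\delta\ne0$ in $O$.
For $L=\cl(M)$, Lemma \ref{delta} gives $u\in I$ and $v\in I^\ast$ with
$$
\ord_E(uv)\le\ord_O(uv)\le r\ord_O(\delta).
$$
By \eqref{reg}, the orders of $u$ with respect to $\Lambda_i$ and $\Lambda_j$ both lie between $0$ and $\ord_E(uv)$.
Their difference is $\pm\Phi_{Eij}(\gamma_L)$, so $\Phi_{Eij}$ is bounded.

Suppose that all the $\Phi_{Eij}$ vanish on $\gamma$.
Then the pullbacks of the $L_i$ to the $Y_i$ agree in codimension one on the overlaps.
As $Y$ is normal, they glue to a line bundle $L_Y$ extending the pullback of $L$.

(ii) Let $C$ be a curve in the common closed fiber of $Y$ and $\widehat Y$, with generic point $\xi$.
In $\OO_{\widehat Y,\xi}$ the element $\delta$ is neither a unit nor nilpotent.
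So there is a prime $\p$ of this ring with $\delta\notin\p$ and $\dim\OO_{\widehat Y,\xi}/\p=1$.
The closure of $\p$ in $\widehat Y$ contains $C$, and it has dimension two by the dimension formula.
Let $S$ be a resolution of this excellent surface \cite{L78}, and let $C'\subseteq S$ be a curve mapping onto $C$.
Note that $\delta\ne0$ on $S$, so the generic point of $S$ lies over $V$.

For each prime divisor $B$ of $S$ lying over $X\setminus V$, fix an index $i(B)$ such that the generic point of $B$ maps into $Y_{i(B)}$.
Given $\gamma\in\Gamma$, extend the pullback of $L$ across each $B$ by the lattice coming from $L_{i(B)}$.
Since $S$ is regular, this determines a line bundle $L_S$ on $S$.
The map $\Phi_C(\gamma)=\deg(L_S|_{C'})$ is a homomorphism.

Let $\gamma=\gamma_L$ with $L=\cl(M)$.
By \eqref{reg}, elements of $I$ and $I^\ast$ give global sections of $L_S$ and $L_S^{-1}$.
Lemma \ref{delta} provides $u\in I$ and $v\in I^\ast$, both nonzero on $S$, such that
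$$
\ord_{C'}(u)+\ord_{C'}(v)\le r\ord_{C'}(\delta).
$$
The divisors of $u$ and $v$ are effective, whence
$$
\Phi_C(\gamma_L)\ge\ord_{C'}(u)\,(C'\cdot C'),\qquad-\Phi_C(\gamma_L)\ge\ord_{C'}(v)\,(C'\cdot C').
$$
Therefore $|\Phi_C(\gamma_L)|\le r\ord_{C'}(\delta)\,|C'\cdot C'|$, and $\Phi_C$ is bounded.

Now choose finitely many curves $C$ that test membership in $\Pic^\tau(Y)$.
Let $\Phi:\Gamma\to\Z^s$ have these $\Phi_C$ and all the $\Phi_{Eij}$ as its components.
If $\Phi(\gamma)=0$, then $L_Y$ is defined and each $L_S$ is its pullback, so $L_Y\in\Pic^\tau(Y)$.
Lemma \ref{norm} gives $L\in\N(R)$.
Hence the surjection $\Gamma\to\Cln(R)$ factors through $\Phi(\Gamma)\subseteq\Z^s$, and the torsion-free group $\Cln(R)$ is finitely generated.
The induced linear map $\Phi(\Gamma)_\R\to\Cln(R)_\R$ sends the bounded set of points $\Phi(\gamma_{\cl(M)})/\rk M$ onto the set of points $\cl(M)/\rk M$.
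\end{proof}

Over a Cohen--Macaulay ring, no such bound holds in the directions of $\N(R)$.

\begin{prop}\label{converse}
Let $R$ be Cohen--Macaulay, let $\pi:Y\to X$ be a model, and let $L\in\Pic^\tau(Y)$.
There is $r_0$ such that, for all $r\ge r_0$ and all $n\in\Z$, some maximal Cohen--Macaulay module $M$ of rank $r$ satisfies $\cl(M)=n\,\pi_\ast L$.
\end{prop}

\begin{proof}
We may assume $d\ge2$.
Let $F=(\cdots\to F^{d-1}\to F^d\to0)$ be a minimal free resolution of the complex $\mathbf{R}\Gamma(Y,L^n)$.
The projection formula and the hypercohomology spectral sequence give
$$\textstyle
\rk F^i=\dim_k\HH^i(F\otimes_Rk)\le\sum_{p=0}^d\dim_k\HH^p\bigl(Y,L^n\otimes\mathcal{T}or^R_{p-i}(\OO_Y,k)\bigr).
$$
For fixed $i$, this is bounded independently of $n$ by Remark \ref{pic}(3).
Let $M_n$ be the cokernel of $F^{-2d-1}\to F^{-2d}$.
Its rank is bounded.
It is a $2d$-th syzygy because $F$ is exact in negative degrees, so it is zero or maximal Cohen--Macaulay.
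For $i>0$ the module $\HH^i(Y,L^n)$ is supported in codimension at least two.
The complex $0\to M_n\to F^{-2d+1}\to\cdots\to F^d\to0$ therefore shows that $\cl(M_n)=\cl(\HH^0(Y,L^n))=n\,\pi_\ast L$.
Add a free summand to reach rank $r$.
\end{proof}

\begin{cor}\label{cone}
\begin{enumerate}[\rm(1)]
\item
If $\N(R)$ is torsion, then $\h(R)_\R$ is finite-dimensional, $\overline{\cc(R)}$ is strongly convex, and {\rm(T1)--(T5)} hold for all $r$.
\item
Let $R$ be Cohen--Macaulay with $\dim_\R\h(R)_\R<\infty$.
For $r\gg0$, both $\overline{\cc(R)}$ and $\overline{\cc_r(R)}$ meet $\kk(R)_\R$ exactly in $\N(R)_\R$.
In particular, if {\rm(T4)} holds for infinitely many $r$, then $\N(R)$ is torsion.
\end{enumerate}
\end{cor}

\begin{proof}
If $\N(R)$ is torsion, then $\Cl(R)_\R=\Cln(R)_\R$.
So $\h(R)_\R$ is finite-dimensional in both parts.
The inequality of Theorem \ref{bound} passes to nonnegative combinations and to limits.
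This gives
\begin{equation}\label{incl}
\overline{\cc(R)}\cap\kk(R)_\R\subseteq\N(R)_\R.
\end{equation}

(1) A point of $\overline{\cc(R)}\cap-\overline{\cc(R)}$ has rank zero, so it vanishes by \eqref{incl}.
A bounded subset of the lattice $\Cln(R)$ is finite, which proves (T1).
In a finite-dimensional space $\h(R)_\R$, condition (T1) implies the other four \cite[Theorem 5.4]{T}.

(2) The space $\N(R)_\R$ is spanned by finitely many classes $D=\pi_\ast L$ as in Proposition \ref{converse}.
For $r\gg0$, the cone $\cc_r(R)$ contains $(r,nD)$ for each of these $D$ and all $n\in\Z$.
So its closure contains $(0,\pm D)$, and hence $\N(R)_\R$.
Combine this with \eqref{incl}.
\end{proof}

\section{Rings that are rational in codimension two}

In this section we give conditions on the singularities of $R$ under which $\N(R)$ is torsion.
A two-dimensional excellent normal local ring is {\em rational} if $\HH^1(Y,\OO_Y)=0$ for some regular model $Y$.
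The same vanishing then holds for every model \cite[Proposition 1.2]{L69}.
We call $R$ {\em rational in codimension two} if $R_\p$ is rational for every prime $\p$ of height two.

The principle that vanishing of $\HH^1$ makes a Picard group discrete underlies the finite generation results of Danilov (see \cite[Theorem 4.7]{DK}) and Boutot \cite{Bo}.
See also \cite{L76,Ko}, and \cite[Appendix A]{CS} for rational threefolds.
We need a form of it for arbitrary residue fields and without a resolution.

\begin{lem}\label{h1}
If $R$ satisfies $(S_3)$ and is rational in codimension two, then $\HH^1(Y,\OO_Y)=0$ for every model $\pi:Y\to X$.
\end{lem}

\begin{proof}
The support $Z$ of $\HH^1(Y,\OO_Y)$ has codimension at least three.
For $W=X\setminus Z$ we get $\HH^1(\pi^{-1}W,\OO)=\HH^1(W,\OO)=\HH^2_Z(R)=0$.
So any extension $0\to\OO_Y\to\E\to\OO_Y\to0$ splits over $W$.

Let $\PP(\E)$ be the bundle of invertible quotients of $\E$.
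Let $\Sigma\subseteq\PP(\E)$ be the zero divisor of the composite $\OO\to\E\to\OO(1)$.
Its complement represents the splittings of the extension.
A splitting over $W$ thus gives a section of $\PP(\E)$ over $\pi^{-1}W$ that avoids $\Sigma$.
Dominate the closure of this section by the normalized blowup $Y'$ of a nonzero ideal of $R$.
That ideal defines an effective Cartier divisor $F$ on $Y'$, and $-F$ is ample.

The pullback $B$ of $\Sigma$ to $Y'$ is an effective Cartier divisor lying over $Z$.
As $\OO(B)$ is a quotient of the pullback of $\E$, it has nonnegative degree on each curve in the closed fiber.
So for every $n>0$ the divisor $nB-F$ is ample on the closed fiber, and hence on $Y'$.
Some positive multiple of it is globally generated.
The sections of this multiple are rational functions regular on $W$, so they belong to $R$.
It follows that $nB\le F$ for all $n$, whence $B=0$.
Thus the extension splits on $Y'$.
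Since $Y$ is normal, $\HH^1(Y,\OO_Y)\to\HH^1(Y',\OO_{Y'})$ is injective, and the extension splits on $Y$.
\end{proof}

\begin{prop}\label{discrete}
Let $(R,\m,k)$ be any noetherian local ring.
Let $Y$ be a proper $R$-scheme with $\HH^0(Y,\OO_Y)=R$ and $\HH^1(Y,\OO_Y)=0$.
Then $\Pic^\tau(Y)$ is finite.
\end{prop}

\begin{proof}
A line bundle $L$ on $Y$ is trivial if and only if $\HH^0(L)$ is free of rank one and generates $L$.
This can be checked after a flat local extension of $R$.
So we may assume that $k$ is algebraically closed \cite[$0_{\rm III}$, 10.3.1]{EGA}.
We shall use the following consequence of the theorem on formal functions \cite[III, 4.1.7]{EGA}.
\begin{itemize}
\item[$(\ast)$]
If a line bundle on a scheme proper over a noetherian ring is trivial modulo every power of an ideal $\aa$, then it is trivial over an open neighborhood of $\mathrm{V}(\aa)$.
\end{itemize}
Indeed, by the Mittag-Leffler property, some trivialization modulo $\aa$ lifts to a global section.

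Put $\I=\m\OO_Y$, and let $Y_c$ be the subscheme defined by $\I^c$.
Let $T^i_c$ be the kernel of $\HH^i(\I^c)\to\HH^i(\OO_Y)$.
It is a quotient of $\HH^{i-1}(\OO_{Y_c})$, so $\m^c$ kills it.
The module $\bigoplus_cT^i_c$ is finitely generated over the Rees algebra of $\m$ \cite[III, 3.3.2]{EGA}.
Choose $a>0$ such that it is generated in degrees at most $a$ for $i=1,2$.
Then $\m^a$ kills it, and for $c\ge a$ the image of $T^i_{c+a}\to T^i_c$ is $\m^aT^i_c$.
Hence
\begin{equation}\label{zero}
T^i_{c+a}\to T^i_c\text{ is zero for $c\ge a$ and $i=1,2$.}
\end{equation}
By hypothesis $T^1_c=\HH^1(\I^c)$ and $T^2_c\cong\HH^1(\OO_{Y_c})$.
Fix $c>2a$.
We argue in three steps.

(i) {\em The map $\Pic(Y)\to\Pic(Y_c)$ is injective.}
If $L|_{Y_c}$ is trivial, then $L|_{Y_{2c}}$ comes, via $x\mapsto1+x$, from a class $\xi\in\HH^1(\I^c/\I^{2c})$.
The boundary of $\xi$ lies in $T^2_{2c}$.
By \eqref{zero} for $i=2$, the image of $\xi$ in $\HH^1(\I^c/\I^{2c-a})$ comes from $\HH^1(\I^c)$.
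By \eqref{zero} for $i=1$, its image in $\HH^1(\I^{c-a}/\I^{2c-2a})$ is zero.
So $L$ is trivial on $Y_{2c-2a}$.
As $2c-2a>c$, we can iterate, and $(\ast)$ shows that $L$ is trivial.

(ii) Put $\Lambda=R/\m^{2c}$ and $T=\Pic^\tau(Y_{2c})$.
{\em There are a smooth $\Lambda$-algebra $S$ and a line bundle $\LL$ on $Y_{2c}\otimes_\Lambda S$ such that each member of $T$ is the fiber $\LL_s$ at some $\Lambda$-algebra map $s:S\to\Lambda$.}

The product $B=\Lambda^T$ is $\Lambda$-flat, and $N\otimes_\Lambda B=N^T$ for finitely generated $N$.
By induction on $j\le2c$, we construct a line bundle on $Y_j\otimes_\Lambda B$ whose pullback along the projection indexed by $L\in T$ is $L|_{Y_j}$.
For $j=1$, use a suitable $k^T$-point of the scheme $Q$ in Remark \ref{pic}(2).
The obstruction to passing from $j$ to $j+1$ lies in $\HH^2(\I^j/\I^{j+1})\otimes B=\HH^2(\I^j/\I^{j+1})^T$, and each of its components vanishes.
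A lift can then be corrected by an element of $\HH^1(\I^j/\I^{j+1})^T$ so as to have the required pullbacks.

Next, $k^T$ is a filtered colimit of smooth $k$-algebras.
Indeed, a morphism from $\spec k^T$ to an affine $k$-scheme of finite type is a family of $k$-points, so it factors through the disjoint union of finitely many smooth affine strata.
Being a filtered colimit of smooth algebras is inherited by flat deformations over a nilpotent ideal \cite[Tag 07CM]{St}.
So $B$ is a filtered colimit of smooth $\Lambda$-algebras, and our line bundle descends to one of them.

(iii) {\em The bundles $\LL_s|_{Y_c}$ fall into finitely many isomorphism classes.}
Let $\J=\I^c/\I^{2c}$, a square-zero ideal on $Y_{2c}$.
By \eqref{zero} the map $\HH^1(\OO_{Y_{2c}})\to\HH^1(\OO_{Y_c})$ is zero, so $\HH^1(\J)\to\HH^1(\OO_{Y_{2c}})$ is surjective.
Fix $s$, and put $\aa=\ker s$ and $\LL'=\LL\otimes\LL_s^{-1}$.
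The $\Lambda$-modules $\aa^n/\aa^{n+1}$ are free.
We claim that, for all $n$, the restriction of $\LL'$ lies in the image of
$$
\HH^1(\J)\otimes_\Lambda S/\aa^n\longrightarrow\Pic(Y_{2c}\otimes_\Lambda S/\aa^n).
$$
This is clear for $n=1$.
Given a preimage at level $n$, lift it to level $n+1$ and divide $\LL'$ by the resulting line bundle.
The quotient is trivial at level $n$, so it comes from $\HH^1(\OO_{Y_{2c}})\otimes\aa^n/\aa^{n+1}$.
By the surjectivity above it comes from $\HH^1(\J)\otimes\aa^n/\aa^{n+1}$.
The claim follows.

Consequently $\LL'$ is trivial on $Y_c\otimes_\Lambda S/\aa^n$ for all $n$.
By $(\ast)$ it is trivial on $Y_c\times W_s$ for an open neighborhood $W_s$ of $\mathrm{V}(\aa)$ in $\spec S$.
So $\LL_{s'}|_{Y_c}\cong\LL_s|_{Y_c}$ for every $\Lambda$-point $s'$ of $W_s$.
As $S$ is noetherian, finitely many of the $W_s$ cover their union.
This proves (iii), and (i)--(iii) prove the proposition.
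\end{proof}

We can now prove the main result of this section.
Its second part uses a Lefschetz argument in the style of Grothendieck.

\begin{thm}\label{fg}
Suppose that $R$ satisfies $(S_3)$ and is rational in codimension two.
\begin{enumerate}[\rm(1)]
\item $\N(R)$ is the torsion subgroup of $\Cl(R)$.
\item If $R$ has a regular model, or if $R$ is Cohen--Macaulay, then $\Cl(R)$ is finitely generated.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{h1} and Proposition \ref{discrete}, $\Pic^\tau(Y)$ is finite for every model $Y$.
This gives (1).
By Remark \ref{pic}(1), $\Pic(Y)$ is then finitely generated.
If $Y$ is regular, it surjects onto $\Cl(R)$.

Let $R$ be Cohen--Macaulay.
We use induction on $d$.
For $d\le3$ a regular model exists \cite[Theorem 1.1]{CP}.
Let $d\ge4$ and $\m=(x_1,\dots,x_n)$, and put
$$\textstyle
R_1=R[t_1,\dots,t_n]_{\m R[t_1,\dots,t_n]},\qquad x=\sum_it_ix_i,\qquad R'=R_1/xR_1.
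$$
Then $R'$ is excellent and Cohen--Macaulay of dimension $d-1$.
At each point of its punctured spectrum $U'$ some $x_i$ is a unit, and we can solve $x=0$ for $t_i$.
So the local rings of $U'$ are localizations of polynomial rings over $R$.
Hence $R'$ is normal.
A height two prime of $R'$ lies over a prime $\p$ of height at most two.
Base change of a regular model of $R_\p$ shows that $R'$ is rational in codimension two.

By induction it suffices to prove that the flat pullback $\Cl(R)\to\Cl(U')=\Cl(R')$ is injective.
Let $I$ represent a class in the kernel, and put $M=I\otimes_RR_1$.
Then $M/xM$ restricts to $\OO_{U'}$.
So $\HH^2_\m(M/xM)\cong\HH^2_\m(R')=0$, and $x$ acts surjectively on $\HH^2_\m(M)$.
The latter module has finite length, by Grothendieck's finiteness theorem \cite[9.5.2]{BS} applied to the completion of the reflexive module $M$.
Hence $\HH^2_\m(M)=0$, and $M/xM$ has depth at least two.
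Therefore $M/xM\cong\HH^0(U',\OO)=R'$.
Thus $M$ is cyclic, and so is $I$.
\end{proof}

\begin{cor}
Every excellent $F$-rational local ring has finitely generated divisor class group.
In particular, so does every $F$-finite strongly $F$-regular local ring.
\end{cor}

\begin{proof}
Such a ring is normal and Cohen--Macaulay, and its localizations are pseudo-rational \cite{Sm}.
For excellent normal local rings of dimension two, pseudo-rational means rational \cite{LT}.
\end{proof}

\section{Maximal Cohen--Macaulay modules of rank one}

In this section we finish the proof of Theorem \ref{B} and test its hypotheses.
Case (c) needs one more argument, since Theorem \ref{fg} does not bound the torsion of $\Cl(R)$ in that generality.
We follow the idea of Dao and Shipman \cite{DS} that rigid modules have open orbits in a representation scheme.
In place of their grading we use a completed ultrapower, called a catapower in \cite{Sc}.

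\begin{prop}\label{rigid}
If $R$ satisfies $(R_2)$ and $(S_3)$, then it has only finitely many maximal Cohen--Macaulay modules of rank one.
\end{prop}

\begin{proof}
Completion preserves the hypotheses and does not identify nonisomorphic modules.
So we may assume that $R$ is finite, say of rank $e$, over a complete regular local subring $(A,\nn)$.
The functor $P(B)=\Hom_{A\text{-alg}}(R,\mathrm{Mat}_e(B))$ is an affine $A$-scheme of finite type.
A point $\rho\in P(A)$ makes $A^e$ into an $R$-module $N_\rho$, and these are exactly the maximal Cohen--Macaulay modules of rank one.

Every $N=N_\rho$ satisfies $\Ext^1_R(N,N)=0$.
Indeed, $(R_2)$ and $(S_3)$ give $\HH^1(V,\OO)=0$, so a self-extension of $N$ splits on $V$.
The splitting extends to $X$ because its terms are reflexive.

(i) {\em For each $\rho$ there is $c$ such that $\rho'\equiv\rho\pmod{\nn^c}$ implies $N_{\rho'}\cong N_\rho$.}
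Let $F$ be a resolution of $N_\rho$ by finite free $R$-modules.
The complexes $\Hom_R(F,N_\rho)$ and $\Hom_R(F,N_{\rho'})$ have the same underlying $A$-modules $C^i$.
Their differentials $\partial$ and $\partial'$ agree modulo $\nn^c$.
By the Artin--Rees lemma, choose $a$ with $\partial C^i\cap\nn^{j+a}C^{i+1}\subseteq\partial(\nn^jC^i)$ for $i=0,1$ and all $j\ge0$.
Take $c=a+1$.

Let $z\in\nn^jC^1$ be a $\partial'$-cycle with $j\ge c$.
Then $\partial z\in\nn^{j+c}C^2$, so $\partial z=\partial z_1$ with $z_1\in\nn^{j+1}C^1$.
Since $\Ext^1_R(N_\rho,N_\rho)=0$, we have $z-z_1=\partial w$ with $w\in\nn^{j-a}C^0$.
Hence $z-\partial'w\in\nn^{j+1}C^1$.
Iterating and using completeness gives $z\in\partial'(\nn C^0)$.
Apply this to $z=\partial'\varepsilon$, where $\varepsilon\in C^0$ is the augmentation.
We obtain a $\partial'$-cycle congruent to $\varepsilon$ modulo $\nn$.
It defines an $R$-linear map $N_\rho\to N_{\rho'}$ that is the identity modulo $\nn$, and hence an isomorphism.
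Conjugation preserves congruences, so the same $c$ works for all points defining a module isomorphic to $N_\rho$.

(ii) {\em If $S$ is a smooth $A$-algebra and $\rho_S\in P(S)$, then the $A$-algebra maps $s:S\to A$ yield only finitely many modules $N_{s(\rho_S)}$.}
Fix $s$ and put $N=N_{s(\rho_S)}$.
Let $S'$ be the localization of $S$ at $s^{-1}(\nn)$.
The kernel of $S'\to A$ is generated by a regular sequence $t_1,\dots,t_q$.
Let $R$ act on $M_i=(S'/(t_1,\dots,t_i))^e$ through $\rho_S$, so that $M_q=N$.
Consider the sequences $0\to M_{i-1}\xrightarrow{t_i}M_{i-1}\to M_i\to0$.
Nakayama's lemma over $S'$ and descending induction give $\Ext^1_R(N,M_i)=0$ for all $i$.
So $\mathrm{id}_N$ lifts to an $R$-linear map $N\to M_0$, which induces an isomorphism $N\otimes_AS'\cong M_0$.
This isomorphism spreads to an open neighborhood of $s^{-1}(\nn)$, all of whose $A$-points yield $N$.
Finitely many such neighborhoods cover their union, which proves (ii).

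Now suppose that $\rho_1,\rho_2,\ldots\in P(A)$ define pairwise nonisomorphic modules.
Take a nonprincipal ultrafilter $\uu$ on the indices, denote ultrapowers by $(-)^\uu$, and put $A_\sharp=\varprojlim_c(A/\nn^c)^\uu$.
This is a complete noetherian local ring, flat over $A$, with maximal ideal $\nn A_\sharp$.
Its residue field $(A/\nn)^\uu$ is separable over $A/\nn$, because ultrapowers commute with finite field extensions.
So $A\to A_\sharp$ is regular, and by Popescu's theorem $A_\sharp$ is a filtered colimit of smooth $A$-algebras \cite[Tags 07PM and 07GC]{St}.
The point of $P(A_\sharp)$ defined by the $\rho_n$ therefore comes from some $\rho_S\in P(S)$ through a map $S\to A_\sharp$, with $S$ smooth over $A$.

Choose $c$ as in (i) for all of the finitely many modules in (ii).
The ring $(A/\nn^c)^\uu$ is the filtered colimit of the products $(A/\nn^c)^T$ with $T\in\uu$.
By finite presentation, for infinitely many $n$ there is a map $S\to A/\nn^c$ sending $\rho_S$ to $\rho_n\bmod\nn^c$.
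By smoothness it lifts to $s_n:S\to A$.
Then $N_{\rho_n}\cong N_{s_n(\rho_S)}$ by (i), which contradicts (ii).
\end{proof}

\begin{thm}\label{main}
Suppose that $R$ satisfies {\rm(a)}, {\rm(b)} or {\rm(c)} of Theorem \ref{B}.
Then $R$ has only finitely many maximal Cohen--Macaulay modules of rank one, {\rm(T1)--(T5)} hold for all $r$, and $\overline{\cc(R)}$ is strongly convex.
In cases {\rm(a)} and {\rm(b)}, the maximal Cohen--Macaulay modules of each fixed rank have only finitely many determinants in $\Cl(R)$.
\end{thm}

\begin{proof}
By Proposition \ref{hensel} and Theorem \ref{fg}, the group $\N(R)$ is torsion in all three cases, so Corollary \ref{cone}(1) applies.
In cases (a) and (b) this group is finite, so Theorem \ref{bound} gives the assertion on determinants.
A maximal Cohen--Macaulay module of rank one is reflexive, and hence is determined by its determinant.
In case (c), use Proposition \ref{rigid}.
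\end{proof}

\begin{rem}
We have not decided whether $\Cl(R)$ is finitely generated for every $R$ that satisfies $(S_3)$ and is rational in codimension two.
By Theorems \ref{bound} and \ref{fg}, only its torsion subgroup is in question, and only for rings that are not Cohen--Macaulay and have no regular model.
\end{rem}

Each of the conjectures (I)--(III) needs an additional hypothesis, as the following classical rings show.
Recall that reflexive modules over a two-dimensional normal local ring are maximal Cohen--Macaulay.

\begin{ex}\label{counter}
(1) {\em Conjecture {\rm(I)} fails for excellent non-henselian rings.}
Let $f\in\CC[x,y,z]$ define a smooth plane cubic $C$.
Choose $p\in C$ of infinite order in $\Pic(C)/\Z\,\OO_C(1)$, and a quartic form $g$ with $g(p)=0$ and $f\nmid g$.
Let $R=\CC[x,y,z]_{(x,y,z)}/(f+g)$.
A typical chart of the blowup $Y$ of $\m$ has equation $f(s,t,1)+z\,g(s,t,1)=0$.
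So $Y$ is regular with exceptional curve $C$, and the hypersurface $R$ is normal.
The same equation shows that $R[1/zg]$ is a localization of $\CC[s,t]$.
Hence $\Cl(R)$ is generated by the finitely many minimal primes of $zg$.
Restriction to $C$ gives a homomorphism
$$
\Cl(R)=\Pic(Y)/\Z\,\OO_Y(C)\longrightarrow\Pic(C)/\Z\,\OO_C(1).
$$
The line through the origin corresponding to $p$ lies on $\spec R$, and its class maps to $p$.
So $\Cl(R)$ is infinite.

(2) {\em Conjecture {\rm(II)} fails without excellence.}
Let $w\in x\CC[\![x]\!]$ be transcendental over $\CC(x)$.
Nagata \cite[Appendix A1, Example 7]{N} constructs a regular local ring $A$, with maximal ideal $(x,y)$ and completion $\CC[\![x,y]\!]$, such that $(y+w)^2\in A$ and $R=A[t]/(t^2-(y+w)^2)$ is a normal local ring.
Both $R$ and $R^\sh$ have completion $\CC[\![x,u,v]\!]/(uv)$, where $u=t-y-w$ and $v=t+y+w$.
Its punctured spectrum $\widehat U$ consists of the punctured spectra of two regular local rings, glued along $\spec\CC(\!(x)\!)$.
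Hence $\Pic(\widehat U)\cong\CC(\!(x)\!)^\times/\CC[\![x]\!]^\times\cong\Z$.
A module of depth two is determined by its restriction to $\widehat U$, so there are injections $\Cl(R)\to\Cl(R^\sh)\to\Z$.
The ideal $(x,t-y)$ of $R$ has completion $(x,u)$, so it is a nonprincipal prime of height one.
Thus $\Cl(R)$ and $\Cl(R^\sh)$ are both infinite cyclic.

(3) {\em Conjecture {\rm(III)} fails in depth two.}
Let $L$ be an ample line bundle on a complex abelian surface $A$, and let $R$ be the local ring at the vertex of its section ring.
This is a three-dimensional normal isolated singularity with $\Cl(R)=\Pic(A)/\Z L$.
For every nontrivial $\xi\in\Pic^0(A)$ we have $\HH^1(\xi\otimes L^n)=0$ for all $n\in\Z$.
The modules $\bigoplus_n\HH^0(\xi\otimes L^n)$ thus give uncountably many maximal Cohen--Macaulay $R$-modules of rank one.
\end{ex}

\section{A convex cone $\cc(R)$ that is not polyhedral}

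In this section we construct a ring for which a linear image of $\cc(R)$ is a cone over a disc.

\begin{setup}\label{surface}
Let $f_1,f_2,f_3\in\CC[t]$ be quadratic polynomials with six distinct roots.
Let $C$ and $E$ be the smooth projective curves with function fields $\CC(t,\sqrt{f_1},\sqrt{f_2},\sqrt{f_3})$ and $\CC(t,\sqrt{f_1f_2})$.
Take a ramification point of $E\to\PP^1$ as the origin of the elliptic curve $E$.
The Galois group $G$ of $C\to\PP^1$ is $(\Z/2\Z)^3$, with basis $e_1,e_2,e_3$, where $e_i$ changes the sign of $\sqrt{f_i}$ only.
The $e_i$ are the only nonzero elements with fixed points on $C$.
On $E$, the elements $e_1,e_2$ act by $-1$ and $e_3$ acts trivially.
Define an automorphism $\alpha$ of $G$ by
$$
\alpha(e_1)=e_1+e_3,\qquad\alpha(e_2)=e_2+e_3,\qquad\alpha(e_3)=e_1+e_2+e_3.
$$
Let $g\in G$ act on $Z=C\times C$ by $(g,\alpha(g))$.
This action is free, and it induces the action of $\pm1$ on $A=E\times E$.
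We get finite morphisms
$$
S:=Z/G\xleftarrow{\ \psi\ }Z\xrightarrow{\ \phi\ }A,
$$
with $\psi$ \'etale.
Let $K$ be the canonical class of $S$.
We have $K^2=8\chi(\OO_S)$, since the same relation holds on a product of curves.
Also $\HH^1(\OO_S)=\HH^1(\OO_Z)^G=0$, since $C/G=\PP^1$.

Let $h$ and $h_A$ be the pullbacks of $\OO(m,m)$ under the finite maps from $S$ and $A$ to $\PP^1\times\PP^1$, so that $\psi^\ast h=\phi^\ast h_A$.
Take $m$ so large that $K\cdot h<h^2$, that $\HH^1(\OO_S(jh))=0$ for all $j\in\Z$, and that $\bigoplus_j\HH^0(\OO_S(jh))$ is generated in degree one.
Let $R$ be the local ring of this algebra at the vertex.
It is a three-dimensional Cohen--Macaulay isolated singularity, and $\Cl(R)=\Pic(S)/\Z h$.

On $A$, put $a_1=\{0\}\times E$ and $a_2=E\times\{0\}$, and let $\Delta$ be the diagonal.
Then $h_A=2m(a_1+a_2)$.
In the Chow group $\CH^2(A)$ we have $a_i^2=0$ and $a_1a_2=a_i\Delta=[0]$.
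The divisors $b_1=a_1-a_2$ and $b_2=\Delta-a_1-a_2$ are numerically independent, and $h_Ab_i=0$ in $\CH^2(A)$.
They are invariant under $-1$, so $\phi^\ast b_i=\psi^\ast\beta_i$ for divisors $\beta_i$ on $S$.
It follows that
\begin{equation}\label{chow}
h\beta_1=h\beta_2=0\quad\text{in }\CH^2(S)\otimes\Q.
\end{equation}
By the Hodge index theorem, $|x|^2=-x^2$ defines a Euclidean norm on $h^\perp\subseteq\operatorname{NS}(S)_\R$.
Let $\Pi\subseteq h^\perp$ be the plane spanned by $\beta_1,\beta_2$.
Orthogonal projection to $\Pi$ kills $h$, so it induces $\pr:\Cl(R)_\R\to\Pi$.
For a maximal Cohen--Macaulay module $M$, put
$$
\sigma(M)=\pr\Bigl(\frac{\cl(M)}{\rk M}-\frac K2\Bigr)\in\Pi.
$$
\end{setup}

We first bound $\sigma(M)$ for all $M$, graded or not.
The method is that of L.~Chen \cite[\S\S3--5]{Ch}, who uses elementary transformations as in \cite{CSu} to obstruct the existence of maximal Cohen--Macaulay modules; see also \cite{AC}.
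Here we retain the component of the first Chern class orthogonal to $h$.

\begin{lem}\label{upper}
Every maximal Cohen--Macaulay $R$-module $M$ satisfies $|\sigma(M)|^2\le h^2/4$.
\end{lem}

\begin{proof}
The blowup $Y$ of $\m$ is regular, with exceptional divisor $S$ and $\OO_Y(-S)|_S=\OO_S(h)$.
The complement $U=Y\setminus S$ is the punctured spectrum.
Extend $M|_U$ to a reflexive sheaf $\F$ on $Y$.
Then $\E=\F|_S$ is torsion-free, and $c_1(\E)$ represents $\cl(M)$.
Define slopes by $c_1\cdot h/\rk$, and put $\theta=(K\cdot h-h^2)/2<0$.

We can arrange that all Harder--Narasimhan slopes of $\E$ lie in $[\theta,\theta+h^2]$.
First twist $\F$ by a multiple of $S$ to get the upper bound.
If the last Harder--Narasimhan quotient $\mathcal{Q}$ has slope less than $\theta$, replace $\F$ with $\F'=\ker(\F\to\mathcal{Q})$.
This sheaf is reflexive by the depth lemma, and there is an exact sequence
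$$
0\to\mathcal{Q}(h)\to\F'|_S\to\ker(\E\to\mathcal{Q})\to0.
$$
The upper bound on slopes is preserved, while the degree grows by at least $h^2$.
So the process terminates.

Since $\theta<0$ and $\theta+h^2>K\cdot h$, slopes and Serre duality give $\HH^0(\E(-jh))=\HH^2(\E(jh))=0$ for $j\ge1$.
Consider the exact sequences
$$
0\to\F(-(j+1)S)\to\F(-jS)\to\E(jh)\to0\qquad(j\in\Z).
$$
Those with $j<0$ show that $\HH^1(\F)$ injects into $\varinjlim_n\HH^1(\F(nS))=\HH^1(U,\F)=\HH^2_\m(M)=0$.
Those with $j>0$, together with Serre vanishing for the ample divisor $-S$, show that $\HH^2(\F(-S))=0$.
The one with $j=0$ now gives $\HH^1(\E)=0$, whence $\chi(\E)\ge0$.

Let $\E_i$ be the Harder--Narasimhan factors of $\E$, of ranks $r_i$.
Write $c_1(\E_i)/r_i-K/2=t_ih+x_i$ with $x_i\in h^\perp$; then $|t_i|\le1/2$.
Bogomolov's inequality \cite[Theorem 3.4.1]{HL} states that $2r_ic_2(\E_i)\ge(r_i-1)c_1(\E_i)^2$.
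With the Riemann--Roch theorem and $K^2=8\chi(\OO_S)$, it gives $2\chi(\E_i)\le r_i(t_ih+x_i)^2$.
Hence
$$\textstyle
0\le2\chi(\E)\le\sum_ir_i\bigl(h^2/4-|x_i|^2\bigr).
$$
As $\sigma(M)$ is the projection of $\sum_ir_ix_i/\sum_ir_i$, the assertion follows from the convexity of $|x|^2$.
\end{proof}

The bound is sharp in every direction.
To see this we use semihomogeneous bundles \cite{Mu}, which also serve in \cite{MB} as a source of arithmetically Cohen--Macaulay bundles on abelian varieties.

\begin{lem}\label{lower}
Every $\beta\in\Q\beta_1+\Q\beta_2$ with $|\beta|^2<h^2/4$ equals $\sigma(M)$ for some maximal Cohen--Macaulay $R$-module $M$.
\end{lem}

\begin{proof}
Let $b$ be the corresponding combination of $b_1,b_2$.
The classes $h_A/2\pm b$ have positive square and positive degree, so they are ample on the abelian surface $A$.
Choose $n>0$ and a line bundle $P$ of class $n^2(h_A/2+b)$.
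Put $\mathcal{V}=[n]_\ast P$, where $[n]$ is multiplication by $n$ on $A$.
The bundle $[n]^\ast\mathcal{V}$ is a sum of translates of $P$, so $c_1(\mathcal{V})/\rk\mathcal{V}\equiv h_A/2+b$.
For $\xi\in\Pic^0(A)$ and $j\in\Z$, the line bundle $P\otimes[n]^\ast(\xi(jh_A))$ has class $n^2((j+\frac12)h_A+b)$.
This class is ample or anti-ample, and therefore
\begin{equation}\label{van}
\HH^1(A,\mathcal{V}\otimes\xi(jh_A))=0.
\end{equation}

A general line bundle $\Theta$ of degree $g(C)-1$ on $C$ has no cohomology.
Its direct image on $E$ has none either, so that image is semistable of degree zero.
By \cite{At} it is an iterated extension of line bundles of degree zero.
Hence $\phi_\ast(\Theta\boxtimes\Theta)$ is an iterated extension of members of $\Pic^0(A)$.
Put $\mathcal{G}=(\Theta\boxtimes\Theta)\otimes\phi^\ast\mathcal{V}$ and $\mathcal{W}=\psi_\ast\mathcal{G}$.
The projection formula and \eqref{van} give
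$$
\HH^1(S,\mathcal{W}(jh))=\HH^1\bigl(A,\phi_\ast(\Theta\boxtimes\Theta)\otimes\mathcal{V}(jh_A)\bigr)=0\quad\text{for all }j\in\Z.
$$
So the localization $M$ of $\bigoplus_j\HH^0(\mathcal{W}(jh))$ at the vertex is maximal Cohen--Macaulay.
We have $c_1(\mathcal{G})/\rk\mathcal{G}\equiv\psi^\ast(K/2+h/2+\beta)$ and $\psi^\ast\mathcal{W}=\bigoplus_{g\in G}g^\ast\mathcal{G}$.
Hence $c_1(\mathcal{W})/\rk\mathcal{W}\equiv K/2+h/2+\beta$, and $\sigma(M)=\beta$.
\end{proof}

\begin{thm}\label{round}
Let $R$ be as in Setup \ref{surface}.
Then $\h(R)$ is finitely generated and every $\cc_r(R)$ is polyhedral.
None of $\cc(R)$, $\ccm(R)$ and their closures is polyhedral.
\end{thm}

\begin{proof}
The first assertion follows from Theorems \ref{fg} and \ref{main}.
Define a linear map $\lambda:\h(R)_\R\to\R\oplus\Pi$ by
$$
\lambda(x)=\bigl(\rk x,\ \pr(\cl x)-\tfrac12(\rk x)\pr(K)\bigr).
$$
By Lemmas \ref{upper} and \ref{lower}, the closure of $\lambda(\cc(R))$ is the circular cone
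$$
\{(r,x)\mid r\ge0,\ |x|^2\le r^2h^2/4\}.
$$
A linear image of a polyhedral cone is polyhedral, and in particular closed.
So neither $\cc(R)$ nor its closure is polyhedral.

The same argument applies to $\ccm(R)$ once we know that $\lambda$, viewed on $\g(R)$, kills numerically trivial classes.
By \cite[Lemma 2.3 and its proof]{DK}, such a class has rank zero, and its determinant is numerically trivial in the Chow group of $R$.
Let $D$ be a divisor on $S$ representing this determinant.
A criterion of Roberts and Srinivas \cite{RS}, in the form given in the proof of \cite[Lemma 5.3]{DK}, says that $\deg(D\beta)=0$ for every divisor $\beta$ with $h\beta=0$ in $\CH^2(S)\otimes\Q$.
By \eqref{chow} this applies to $\beta_1$ and $\beta_2$, so $\pr(D)=0$.
\end{proof}

\begin{rem}
For this ring $\overline{\cc(R)}\cap\kk(R)_\R=0$, by \eqref{incl} and Theorem \ref{fg}.
So (T2) and (T4) are no longer equivalent when $\cc_r(R)$ is replaced with $\cc(R)$.
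This answers the question in \cite[Remark 5.5]{T} negatively.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AC}
{\sc C. Anghel; F. Chindea}, Geometric obstructions to lim Cohen--Macaulay sequences, preprint (2026), {\tt arXiv:2611.41725}.
\bibitem{At}
{\sc M. F. Atiyah}, Vector bundles over an elliptic curve, {\em Proc. London Math. Soc. (3)} {\bf 7} (1957), 414--452.
\bibitem{BFF}
{\sc S. Boucksom; T. de Fernex; C. Favre}, The volume of an isolated singularity, {\em Duke Math. J.} {\bf 161} (2012), 1455--1520.
\bibitem{BFFU}
{\sc S. Boucksom; T. de Fernex; C. Favre; S. Urbinati}, Valuation spaces and multiplier ideals on singular varieties, {\tt arXiv:1307.0227}.
\bibitem{Bo}
{\sc J.-F. Boutot}, Sch\'ema de Picard local, Lecture Notes in Mathematics {\bf 632}, {\em Springer}, 1978.
\bibitem{BS}
{\sc M. P. Brodmann; R. Y. Sharp}, Local cohomology, {\em Cambridge University Press}, 1998.
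\bibitem{BG}
{\sc W. Bruns; J. Gubeladze}, Semigroup algebras and discrete geometry, {\em S\'emin. Congr.} {\bf 6} (2002), 43--127.
\bibitem{CS}
{\sc J. Carvajal-Rojas; A. St\"abler; J. Koll\'ar}, On the local \'etale fundamental group of KLT threefold singularities, {\tt arXiv:2004.07628}.
\bibitem{CK}
{\sc C-Y. J. Chan; K. Kurano}, The cone spanned by maximal Cohen--Macaulay modules and an application, {\em Trans. Amer. Math. Soc.} {\bf 368} (2016), 939--964.
\bibitem{Ch}
{\sc L. Chen}, A local cohomology obstruction to small Cohen--Macaulay modules, preprint (2026), {\tt arXiv:2609.24142}.
\bibitem{CSu}
{\sc X. Chen; S. Sun}, Algebraic tangent cones of reflexive sheaves, {\em Int. Math. Res. Not.} (2020), no. 24.
\bibitem{CP}
{\sc V. Cossart; O. Piltant}, Resolution of singularities of arithmetical threefolds, {\em J. Algebra} {\bf 529} (2019), 268--535.
\bibitem{DK}
{\sc H. Dao; K. Kurano}, Boundary and shape of Cohen--Macaulay cone, {\em Math. Ann.} {\bf 364} (2016), 713--736, {\tt arXiv:1412.2182}.
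\bibitem{DS}
{\sc H. Dao; I. Shipman}, Representation schemes and rigid maximal Cohen--Macaulay modules, {\em Selecta Math. (N.S.)} {\bf 23} (2017), 1--14.
\bibitem{FDTT}
{\sc T. de Fernex; R. Docampo; S. Takagi; K. Tucker}, Comparing multiplier ideals to test ideals on numerically $\Q$-Gorenstein varieties, {\tt arXiv:1401.7946}.
\bibitem{EGA}
{\sc A. Grothendieck}, \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie, {\em Publ. Math. IH\'ES} {\bf 11} (1961).
\bibitem{HL}
{\sc D. Huybrechts; M. Lehn}, The geometry of moduli spaces of sheaves, second edition, {\em Cambridge University Press}, 2010.
\bibitem{ILO}
{\sc L. Illusie; Y. Laszlo; F. Orgogozo} (eds.), Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents, {\em Ast\'erisque} {\bf 363--364} (2014).
\bibitem{Kl}
{\sc S. Kleiman}, Les th\'eor\`emes de finitude pour le foncteur de Picard, SGA 6, Expos\'e XIII, Lecture Notes in Mathematics {\bf 225}, {\em Springer}, 1971.
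\bibitem{Ko}
{\sc J. Koll\'ar}, Maps between local Picard groups, {\tt arXiv:1407.5108}.
\bibitem{L69}
{\sc J. Lipman}, Rational singularities, with applications to algebraic surfaces and unique factorization, {\em Publ. Math. IH\'ES} {\bf 36} (1969), 195--279.
\bibitem{L76}
{\sc J. Lipman}, The Picard group of a scheme over an Artin ring, {\em Publ. Math. IH\'ES} {\bf 46} (1976), 15--86.
\bibitem{L78}
{\sc J. Lipman}, Desingularization of two-dimensional schemes, {\em Ann. of Math. (2)} {\bf 107} (1978), 151--207.
\bibitem{LT}
{\sc J. Lipman; B. Teissier}, Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals, {\em Michigan Math. J.} {\bf 28} (1981), 97--116.
\bibitem{MB}
{\sc S. Mondal; P. Barik}, Existence of ACM bundles on polarized abelian varieties, preprint (2026), {\tt arXiv:2606.04741}.
\bibitem{Mu}
{\sc S. Mukai}, Semi-homogeneous vector bundles on an abelian variety, {\em J. Math. Kyoto Univ.} {\bf 18} (1978), 239--272.
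\bibitem{N}
{\sc M. Nagata}, Local rings, {\em Interscience}, 1962.
\bibitem{P}
{\sc T. Polstra}, A theorem about maximal Cohen--Macaulay modules, {\tt arXiv:2002.04661}.
\bibitem{RG}
{\sc M. Raynaud; L. Gruson}, Crit\`eres de platitude et de projectivit\'e, {\em Invent. Math.} {\bf 13} (1971), 1--89.
\bibitem{RS}
{\sc P. C. Roberts; V. Srinivas}, Modules of finite length and finite projective dimension, {\em Invent. Math.} {\bf 151} (2003), 1--27.
\bibitem{Sc}
{\sc H. Schoutens}, The use of ultraproducts in commutative algebra, Lecture Notes in Mathematics {\bf 1999}, {\em Springer}, 2010.
\bibitem{Sm}
{\sc K. E. Smith}, $F$-rational rings have rational singularities, {\em Amer. J. Math.} {\bf 119} (1997), 159--180.
\bibitem{St}
{\sc The Stacks Project Authors}, The Stacks Project, {\tt https://stacks.math.columbia.edu}.
\bibitem{T}
{\sc R. Takahashi}, Grothendieck groups, convex cones and maximal Cohen--Macaulay points, {\tt arXiv:2012.06798}.
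\bibitem{Y}
{\sc Y. Yoshino}, Cohen--Macaulay modules over Cohen--Macaulay rings, London Mathematical Society Lecture Note Series {\bf 146}, {\em Cambridge University Press}, 1990.
\end{thebibliography}
\end{document}
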